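# Anchored Quantum-Selected Configuration Interaction: matching the best subspace of determinants with a few measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

We propose anchored quantum-selected configuration interaction (anchored QSCI), a hybrid algorithm for low-lying energies whose number of shots does not grow as the required accuracy is tightened. In QSCI, every configuration used in the diagonalization must be observed on the quantum device. Here the observed configurations only serve to lift the lowest energy of their orthogonal complement, and the others are selected classically from an effective Hamiltonian. We prove that, below this lifted energy, the selection matches the best of all subspaces of $R$ determinants to any additive tolerance, for ground and excited states alike. It runs in polynomial time, and its subspace dimension is linear in $R$ and logarithmic in the inverse tolerance. For a gapped system and any target error below an explicit threshold, $O(1/(fF))$ shots suffice, where $F$ is the fidelity of the input state and $f$ is the probability of a fault-free shot. This count is optimal in a black-box model. All output energies are variational under arbitrary device noise.

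## I. Introduction

Sampling followed by classical diagonalization has become a leading way of using noisy quantum computers in quantum chemistry. In quantum-selected configuration interaction (QSCI), introduced by Kanno *et al.* [1], an approximate eigenstate is measured in the computational basis and the Hamiltonian is diagonalized in the span of the $R$ most frequent outcomes. The matrix elements are computed classically, so the result is an upper bound on the exact energy however noisy the device is. Sample-based quantum diagonalization (SQD) [2] and its Krylov version (SKQD) [3] have carried this idea to large experiments.

The main quantum cost is the number of shots. Kanno *et al.* estimate it as $1/|c_R|^2$, where $c_R$ is the $R$-th largest coefficient of the input state, and most of these shots repeat configurations already seen [4]. Amplitude amplification reduces the repetition [5], and the convergence bounds for SKQD have recently been sharpened [6]. However, a method that must observe each of its configurations needs at least $R$ shots, and $R$ grows with the accuracy. Its input states must also reproduce the small components of the eigenstate, since an absent configuration is never observed.

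In this paper we remove both requirements. We call the observed configurations *anchors*, and write $E_\perp$ for the lowest energy of a state orthogonal to them. Below $E_\perp$, optimizing the coefficients outside the anchors is a convex problem. We give a selection rule that exploits this convexity for all values of the anchor coefficients at once. The results are as follows.

1. If some set of $R$ determinants gives a $k$-th energy level below $E_\perp$, the rule finds a set that is as good, up to an arbitrary additive tolerance. The size of this set is linear in $R$ (Theorem 1). The comparison covers every $R$-dimensional subspace that QSCI or a variant could find with unlimited shots.
2. For a ground state with gap $\Delta$, a small target error $\epsilon$ is reached with
$$
O\!\left(\frac{1}{fF}\Big[1+\frac{R_0\,\epsilon}{F\Delta}\Big]\right)
$$
shots (Theorem 2). Here $F$ is the input fidelity, $f$ is the probability of a fault-free shot, and $R_0$ configurations carry a fraction $1-F/2$ of the ground-state weight. The first term is optimal, and the second vanishes as $\epsilon\to0$.
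3. Each excited state costs a similar number of shots, and its energy is a rigorous upper bound (Theorem 3). The sequential scheme of Ref. [1] does not guarantee such a bound.

Enlarging a sampled subspace classically is common practice, either by fixed excitations [7] or by using the samples to seed a selected configuration interaction (CI) calculation [8]. The standard selection rules [9–11] are heuristic, and they can fail even when the ground state is exactly sparse [12].

The closest rigorous work concerns the truncated power method [13], which was applied to sparse ground states in Ref. [12]. Rajakumar *et al.* [6] extend its analysis to approximately sparse ground states. Their guarantees require the ground-state weight outside the dominant configurations to be small relative to the squared overlap with a given guiding vector. With one observed configuration as the guide, their analysis would already give a few-shot method when that weight is small enough. Our guarantee goes further in three ways. It reaches the optimal $R$-determinant energy itself, it uses the total weight of many samples without knowing their amplitudes or signs, and it covers excited states. Other related results are the exact algorithm of Chin *et al.* [14], whose cost is exponential in the sparsity, and adaptive eigensolvers with optimal convergence rates from a sufficiently good starting vector [15].

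Our tools also have precedents. The effective Hamiltonian is that of Feshbach and Löwdin [16]. Comparing a greedy solution with the best sparse one through strong convexity comes from sparse approximation [17,18]. Following a spectral potential through rank-one updates is a technique familiar from Ref. [19]. The selection score and the potential that handles an indefinite effective Hamiltonian are, to our knowledge, new.

Section II presents the algorithms and Sec. III their guarantees. Section IV discusses costs and limitations, and Sec. V concludes. All results are analytical, and the proofs are in the appendices.

## II. Methods

### A. Preliminary

Let $\hat H$ be a Hermitian operator on the span of a finite set of configurations $|x\rangle$, such as the Slater determinants with given electron number and $S_z$. We assume that each row of $\hat H$ has at most $D$ nonzero entries, which can be listed classically, and that a number $W$ with $\|\hat H\|\le W/3$ is known. The eigenvalues are $E_0\le E_1\le\cdots$, with normalized eigenvectors $|\psi_k\rangle$.

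For a set $\mathcal S$ of configurations, let $E_0(\mathcal S)\le E_1(\mathcal S)\le\cdots$ be the eigenvalues of $\hat H$ projected onto its span, with $E_k(\mathcal S)=\infty$ if $|\mathcal S|\le k$. The corresponding eigenvectors are the Ritz vectors of $\mathcal S$. The min-max principle gives
$$
E_k\le E_k(\mathcal T)\le E_k(\mathcal S)\qquad\text{for }\mathcal S\subseteq\mathcal T. \tag{1}
$$
Our benchmark is the best energy that $R$ configurations can give:
$$
E_k^{[R]}=\min_{|\mathcal S|\le R}E_k(\mathcal S). \tag{2}
$$

An *anchor space* $\mathcal A$ is a proper subspace of dimension $m\ge1$, contained in the span of a known set $\mathcal T_{\rm in}$ of configurations. In the simplest case $\mathcal T_{\rm in}$ is the set of measurement outcomes and $\mathcal A$ is its span. We write $P$ for the projector onto $\mathcal A$ and define
$$
E_\perp=\min\{\langle d|\hat H|d\rangle:\ Pd=0,\ \|d\|=1\}. \tag{3}
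$$
The algorithms never compute $E_\perp$.

Suppose $E_1-E_0\ge\Delta$ and $\|P\psi_0\|^2\ge\mu$. Every $d$ in Eq. (3) then satisfies $|\langle\psi_0|d\rangle|^2\le1-\mu$, so
$$
E_\perp\ge E_0+\mu\Delta. \tag{4}
$$

### B. Anchored selection

The classical subroutine takes $\mathcal A$, $\mathcal T_{\rm in}$, a level $k$, an integer $R\ge1$, a margin $\gamma$ and a tolerance $\eta$, with $0<\eta\le\gamma\le W/3$. It consists of several *runs*, each at a trial energy $E\in[-2W/3,W/3]$. We put $K=\hat H-E$, so that $\|K\|\le W$.

For $\mathcal T\supseteq\mathcal T_{\rm in}$, let $\mathcal C$ be the orthogonal complement of $\mathcal A$ within the span of $\mathcal T$. When the block $K_{\mathcal{CC}}$ is positive definite, define for $a\in\mathcal A$
$$
Va=a-K_{\mathcal{CC}}^{-1}K_{\mathcal{CA}}\,a,\qquad
G=V^\dagger KV=K_{\mathcal{AA}}-K_{\mathcal{AC}}K_{\mathcal{CC}}^{-1}K_{\mathcal{CA}}. \tag{5}
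$$
The second terms are absent if $\mathcal C=\{0\}$. The $m\times m$ matrix $G$ is the effective Hamiltonian on the anchors, measured from $E$. Let $g_0\le\dots\le g_{m-1}$ be its eigenvalues and $a_0,\dots,a_{m-1}$ its orthonormal eigenvectors. We give each configuration $y\notin\mathcal T$ the score
$$
s_y=\sum_{i=0}^{m-1}\frac{|\langle y|\hat HV|a_i\rangle|^2}{\sqrt{g_i^2+\eta^2}}. \tag{6}
$$
At most $D|\mathcal T|$ scores are nonzero.

A run starts from $\mathcal T=\mathcal T_{\rm in}$ and returns at once unless $K_{\mathcal{CC}}\succeq\gamma$. It then repeats the following steps.

1. Compute the scores. If all are at most $\gamma/(2R)$, return $\mathcal T$.
2. Take a configuration $y$ of largest score. If adding it would violate $K_{\mathcal{CC}}\succeq\gamma$, return $\mathcal T$. Otherwise add it to $\mathcal T$.

We call $E$ *admissible* if $E\le E_\perp-\gamma$. For such $E$ the condition $K_{\mathcal{CC}}\succeq\gamma$ always holds, so the run ends in step 1.

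The trial energies are chosen in two phases. First, we make a run at each grid point $-2W/3+j\gamma$, $j=0,1,\dots$, in $[-2W/3,W/3]$. Let $U$ be the smallest $E_k(\mathcal T)$ obtained, or $W/3$ if none is finite. Second, we bisect $[-2W/3,U]$ until its length is at most $\eta$. The midpoint $E$ becomes the upper end if its run gives $E_k(\mathcal T)\le E$, and the lower end otherwise. The output is the set with the smallest $E_k(\mathcal T)$ over all runs.

### C. Anchored QSCI for ground state

The ground-state algorithm has three steps.

1. *Sampling.* Measure the input state $N_{\rm shot}$ times in the computational basis. Let $\mathcal B$ be the set of outcomes in the desired symmetry sector.
2. *First pass.* Apply anchored selection with $k=0$, $\mathcal T_{\rm in}=\mathcal B$ and $\mathcal A=\operatorname{span}\mathcal B$. Call the output $\mathcal T_1$.
3. *Second pass.* Apply it again with $\mathcal T_{\rm in}=\mathcal T_1$ and with $\mathcal A$ spanned by the lowest Ritz vector of $\mathcal T_1$. Diagonalize $\hat H$ in the resulting set $\mathcal T$.

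The quantum circuit is the same as in QSCI. By Eq. (1), the output is an upper bound on $E_0$ and is never above the QSCI energy from the same data. The output state is an explicit vector, so other observables can be evaluated without further measurements.

### D. Anchored QSCI for multiple energy eigenstates

To find $N_s$ eigenstates we use one input state per level and proceed through $k=0,\dots,N_s-1$, starting from $\mathcal T^{(-1)}=\emptyset$.

At stage $k$ we sample the $k$-th input state and obtain a set $\mathcal B_k$. We take $\mathcal A$ to be the span of $\mathcal B_k$ and the $k$ lowest Ritz vectors of $\mathcal T^{(k-1)}$. Anchored selection for level $k$, with $\mathcal T_{\rm in}=\mathcal T^{(k-1)}\cup\mathcal B_k$, then gives $\mathcal T^{(k)}$.

All energies are read from the final set $\mathcal T=\mathcal T^{(N_s-1)}$. No penalty is added to $\hat H$, so Eq. (1) applies to every level.

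## III. Guarantees of anchored QSCI with noisy sampling

### A. Quality of the selected subspace

**Theorem 1.** *Anchored selection makes at most $W/\gamma+\log_2(W/\eta)+2$ runs. Each run adds at most*
$$
M=5\,mR\,\frac W\gamma\,\ln\frac{5W^2}{\gamma\eta} \tag{7}
$$
*configurations to $\mathcal T_{\rm in}$. The output $\mathcal T$ has the following properties.*

*(a) If $E_k^{[R]}\le E_\perp-3\gamma$, then*
$$
E_k(\mathcal T)\le E_k^{[R]}+2\eta. \tag{8}
$$

*(b) If $k=0$, then for every unit vector $\phi$ with at most $R$ nonzero coefficients and $P\phi\ne0$,*
$$
E_0(\mathcal T)-E_0\le\frac{2\,\big(\langle\phi|\hat H|\phi\rangle-E_0+2\gamma\big)}{\|P\phi\|^2}. \tag{9}
$$

The proof is in Appendix A. Neither part assumes a spectral gap or any sparsity of the exact eigenstates. Part (a) says that nothing is lost below $E_\perp$. Part (b) bounds the loss in general.

### B. Ground state

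Let $p(x)$ be the outcome distribution of the ideal input state. We assume that each shot, conditioned on the earlier ones, returns $x$ with probability at least $f\,p(x)$. This holds if a shot is fault-free with probability $f$, whatever the faulty shots return.

We say that the input has *parameters $(F,R_0)$ for a unit vector $\phi$* if
$$
\Big(\sum_x\sqrt{p(x)}\,|\phi_x|\Big)^2\ge F>0 \tag{10}
$$
and the $R_0$ largest weights $|\phi_x|^2$ sum to at least $1-F/2$. Equation (10) follows from $|\langle\psi_{\rm in}|\phi\rangle|^2\ge F$. It does not depend on the phases of the input, and it allows the input to miss most configurations of $\phi$.

**Lemma 1.** *Suppose the input has parameters $(F,R_0)$ for $\phi$. Let $0<\mu\le F/32$ and $0<\xi<1$. If*
$$
N_{\rm shot}\ge\frac{32}{fF}\left(\Big\lceil\frac{32\mu R_0}{F}\Big\rceil+4\ln\frac1\xi\right), \tag{11}
$$
*then $\sum_{x\in\mathcal B}|\phi_x|^2\ge\mu$ with probability at least $1-\xi$.*

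Combining this lemma with Eq. (4) and Theorem 1(a) gives the main result. Both are proved in Appendix B.

**Theorem 2.** *Suppose $E_1-E_0\ge\Delta>0$ and the input has parameters $(F,R_0)$ for $\psi_0$. Choose $0<\epsilon_1\le F\Delta/128$ and $R_1$ with $E_0^{[R_1]}\le E_0+\epsilon_1$. Take*
$$
N_{\rm shot}=\left\lceil\frac{32}{fF}\left(\Big\lceil\frac{128R_0\epsilon_1}{F\Delta}\Big\rceil+4\ln\frac1\xi\right)\right\rceil,\qquad
\mu=\max\Big\{\frac{4\epsilon_1}\Delta,\frac F{32R_0}\Big\}. \tag{12}
$$
*Make the first pass with size parameter $R_1$ and $\gamma=\eta=\mu\Delta/4$. Then, with probability at least $1-\xi$, the following holds for all $R\ge R_1$ and all $0<\eta\le\Delta/8$. The second pass with $\gamma=\Delta/8$ returns a set $\mathcal T$ with*
$$
E_0\le E_0(\mathcal T)\le E_0^{[R]}+2\eta,\qquad
|\mathcal T|\le|\mathcal T_1|+40R\,\frac W\Delta\ln\frac{40W^2}{\Delta\eta}, \tag{13}
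$$
*where*
$$
|\mathcal T_1|\le N_{\rm shot}\left(1+\frac{20R_1W}{\mu\Delta}\ln\frac{80W^2}{\mu^2\Delta^2}\right). \tag{14}
$$

The shots and the first pass do not depend on $R$ or $\eta$, so one set of measurements serves every higher accuracy.

For a target error $\epsilon\le F\Delta/128$, we take $\epsilon_1=\max\{\epsilon,\epsilon_*\}$, where
$$
\epsilon_*=\frac{F\Delta}{128R_0}. \tag{15}
$$
The smallest valid $R_1$ is then no larger than the number of determinants that any method needs for error $\epsilon$. For all $\epsilon\le\epsilon_*$, the shot count is
$$
N_{\rm shot}=\left\lceil\frac{32}{fF}\Big(1+4\ln\frac1\xi\Big)\right\rceil. \tag{16}
$$
It depends on the system only through $f$ and $F$.

### C. Excited states

**Theorem 3.** *Let $N_s\ge2$. For each $k<N_s$, suppose that $E_{k+1}-E_k\ge\Delta>0$, that the $k$-th input has parameters $(F,R_0)$ for $\psi_k$, and that $E_k^{[R]}\le E_k+\epsilon$, where $0<\epsilon\le F\Delta^2/(96N_sW)$. At each stage use*
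$$
N_{\rm shot}=\left\lceil\frac{32}{fF}\left(\Big\lceil\frac{96N_sR_0W\epsilon}{F\Delta^2}\Big\rceil+4\ln\frac{N_s}\xi\right)\right\rceil,\qquad
\mu=\max\Big\{\frac{3N_sW\epsilon}{\Delta^2},\frac F{32R_0}\Big\}, \tag{17}
$$
*with $\gamma=\mu\Delta/8$ and $0<\eta\le\epsilon/2$. Then, with probability at least $1-\xi$,*
$$
E_k\le E_k(\mathcal T)\le E_k^{[R]}+2\eta\qquad(k=0,\dots,N_s-1). \tag{18}
$$
*Moreover $|\mathcal T|\le N_s(N_{\rm shot}+M)$, where $M$ is given by Eq. (7) with $m=N_{\rm shot}+N_s$.*

The proof is in Appendix B. Each level is compared with its own optimal set of $R$ determinants. For small $\epsilon$, each state costs $O(\ln(N_s/\xi)/(fF))$ shots.

### D. Scaling of computational costs

We now compare these results with lower bounds, which are derived in Appendix C. Let $q_1\ge q_2\ge\cdots$ be the ground-state weights $|\langle x|\psi_0\rangle|^2$, and put $\delta_R=\sum_{j>R}q_j$. If $E_1-E_0\ge\Delta$, then
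$$
\Delta\,\delta_R\le E_0^{[R]}-E_0\le\frac{W\delta_R}{1-\delta_R}. \tag{19}
$$
Give QSCI the exact ground state and a noiseless device, and let it keep every outcome. Its mean error still satisfies
$$
\mathbb E\,[E_0(\mathcal B)-E_0]\ge\frac\Delta2\sum_{j:\ q_j\le1/(2N_{\rm shot})}q_j. \tag{20}
$$

As an example, take algebraically decaying weights $q_j=\Theta(j^{-\alpha})$ with $\alpha>1$, one of the models used in Ref. [5]. Then $\delta_R=\Theta(R^{1-\alpha})$, and the sum in Eq. (20) is $\Theta(N_{\rm shot}^{-(\alpha-1)/\alpha})$. The table gives the resulting dependence on $\epsilon$, with the other parameters fixed and before the finite size of the space matters.

| Method | Shots | Subspace dimension |
|---|---|---|
| QSCI with the exact ground state as input | $\Omega(\epsilon^{-\alpha/(\alpha-1)})$ | $\Omega(\epsilon^{-1/(\alpha-1)})$ |
| Any diagonalization in observed configurations, including SKQD and amplitude amplification | $\Omega(\epsilon^{-1/(\alpha-1)})$ | $\Omega(\epsilon^{-1/(\alpha-1)})$ |
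| Anchored QSCI with a noisy, imperfect input | $O(1)$ | $O(\epsilon^{-1/(\alpha-1)}\log(1/\epsilon))$ |

Forming products of observed spin strings [2], or adding excitations of fixed order [7], gives a subspace whose size is polynomial in $N_{\rm shot}$. These variants therefore also need a number of shots that grows as a power of $1/\epsilon$.

The count in Eq. (16) cannot be improved in general, apart from its constant.

**Proposition 1.** *Let $fF\le1/2$. Consider an algorithm on $N_q$ qubits that accesses $\hat H$ only by reading rows, and for which the rows read and the configurations output number at most $(2^{N_q}-1)/2$ in total. Suppose it reaches an error below $\Delta$ with probability at least $1-\xi$ on every instance of Theorem 2 with $\Delta=1$, $W=3$ and $R_0=R_1=1$. Then*
$$
N_{\rm shot}\ge\frac1{2fF}\ln\frac1{2\xi}. \tag{21}
$$

## IV. Discussion

### A. Computational costs

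Let $L=|\mathcal T_{\rm in}|+M$. One step of a run takes $O(L^3)$ arithmetic operations for dense linear algebra and $O(LDm)$ for the scores. As in Ref. [1], we treat classical diagonalization as exact. The classical work in Theorem 2 is thus polynomial in $R$, $R_0$, $D$, $W/\Delta$, $1/(fF)$, $\ln(1/\xi)$ and $\ln(W/\eta)$.

The saving in shots has a classical price. The dimension bound exceeds the optimal $R$ by a factor of order $(W/\Delta)\ln(W/\eta)$, and the first pass carries a further factor of order $R_0\ln(e/\xi)/(fF^2)$. These factors can be large for molecules. They are worst-case bounds with unoptimized constants, and we make no claim about practical running times. The method also does not help when $R$ itself is exponentially large, as Ref. [1] indicates for long hydrogen chains.

The parameters $\Delta$, $F$, $f$, $R_0$ and $R_1$ need only be valid bounds. A wrong guess can spoil the accuracy guarantee, but it cannot spoil Eq. (1).

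### B. Use with classically known anchors

Theorem 1 does not depend on where the anchors come from. Suppose the Hartree–Fock determinant has ground-state weight at least $\mu$, and take $\gamma=\mu\Delta/6$. By Eq. (4), every $R$-determinant energy within $\mu\Delta/2$ of $E_0$ is then matched with no quantum sampling, in time polynomial in $R$, $D$, $W/(\mu\Delta)$ and $\ln(W/\eta)$.

More generally, suppose $W$ and $D$ are polynomial in the system size. A sample-based method can then have a superpolynomial advantage only if its energy is above, or superpolynomially close to, the value $E_\perp$ of every efficiently computable anchor space. The factoring instances of Ref. [6] show that such an advantage does occur if factoring is classically hard.

### C. Anchored QSCI as selected CI

The usual selection rules score a candidate by its coupling to the current Ritz vectors [9–11]. They can stall when these vectors are nearly orthogonal to the desired state, which is the mechanism used in Ref. [12]. Equation (6) tests all the states $Va_i$, with most weight on those whose effective energy is near $E$. Stopping therefore carries information. If an admissible run ends with $E_k(\mathcal T)>E$, then no set of $R$ determinants has $E_k(\mathcal S)\le E-\eta$ (Lemma 4).

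Treating all anchor states together is also what makes several samples more useful than one. Consider a ground state spread evenly over $R_0$ dominant determinants, with a remaining weight much larger than $1/R_0$. One observed determinant has squared overlap about $1/R_0$ with it. A superposition of $m$ observed determinants with random signs has the same mean squared overlap. Neither guide meets the small-tail condition of the power-method bounds in Ref. [6]. The anchor space of the same samples has weight about $m/R_0$, and no signs are needed.

For systems without a gap, Lemma 1 can be applied directly to a trial state $\phi$ with $R$ nonzero coefficients. Taking $\mu=F/32$ and $k=0$, Eq. (9) shows that $O((R_0+\ln(1/\xi))/(fF))$ shots give an error of at most $(64/F)(\langle\phi|\hat H|\phi\rangle-E_0+2\gamma)$. The inverse weight in Eq. (9) parallels the inverse squared overlap in the gap-independent bound of Ref. [6]. Here it multiplies the actual energy error of an arbitrary sparse state.

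### D. Outlook

We do not know whether the term proportional to $R_0\epsilon_1/\Delta$ in Eq. (12) is necessary. It matters only for errors above $\epsilon_*$. It would also be useful to replace $W$ by a typical excitation energy, and to test the score (6) numerically with many configurations added per step.

## V. Conclusion

We have shown that the quantum device in QSCI does not have to find every important configuration. It is enough that the observed configurations lift $E_\perp$ above the target energy. A classical selection then matches the best subspace of $R$ determinants with a dimension linear in $R$, for ground and excited states. For gapped systems at high accuracy, the shot count falls from $1/|c_R|^2$ to $O(1/(fF))$, while the circuits and the variational guarantee of QSCI are unchanged.

## Appendix A: Details of the selection algorithm

For $y\notin\mathcal T$, define the row vector $r_y=\langle y|KV=\langle y|\hat HV$. Then $s_y=r_y(G^2+\eta^2)^{-1/2}r_y^\dagger$.

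### 1. Number of selected configurations

Define the potential $\Phi(G)=\operatorname{Tr}\operatorname{arsinh}(G/\eta)$.

**Lemma 2.** *Let $G$ be Hermitian, $u\ne0$ a vector, and $s=u^\dagger(G^2+\eta^2)^{-1/2}u$. Then*
$$
\Phi(G)-\Phi(G-uu^\dagger)\ge\frac s{1+s}.
$$

*Proof.* Put $G_t=G-t\,uu^\dagger$ and $w=\sqrt{\eta^2+\omega^2}$. The derivative of $\operatorname{arsinh}(x/\eta)$ is
$$
(x^2+\eta^2)^{-1/2}=\frac2\pi\int_0^\infty\frac{d\omega}{x^2+w^2}.
$$
Hence
$$
-\frac d{dt}\Phi(G_t)=u^\dagger(G_t^2+\eta^2)^{-1/2}u=\frac2\pi\int_0^\infty\|(G_t-iw)^{-1}u\|^2\,d\omega. \tag{A1}
$$

Let $\zeta=u^\dagger(G-iw)^{-1}u$. Expanding $u$ in eigenvectors of $G$ and using $w\ge\eta$ gives $|\zeta|\le s$. The identity $(G_t-iw)(G-iw)^{-1}u=(1-t\zeta)u$ then gives, for $t\ge0$,
$$
\|(G-iw)^{-1}u\|\le(1+ts)\,\|(G_t-iw)^{-1}u\|.
$$
The right side of Eq. (A1) equals $s$ at $t=0$, so it is at least $s/(1+ts)^2$. Integrating over $0\le t\le1$ proves the claim. ∎

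Suppose a run adds $y$. Eliminating $\mathcal C$ from the projection of $K$ onto $\mathcal A\oplus\mathcal C\oplus\operatorname{span}\{|y\rangle\}$ leaves
$$
\begin{pmatrix}G&r_y^\dagger\\ r_y&\kappa\end{pmatrix},\qquad
\kappa=K_{yy}-K_{y\mathcal C}K_{\mathcal{CC}}^{-1}K_{\mathcal Cy}.
$$
The enlarged block $K_{\mathcal{CC}}$ is positive definite, so $0<\kappa\le K_{yy}\le W$. Eliminating $y$ as well shows that the new effective Hamiltonian is $G-r_y^\dagger r_y/\kappa$.

Lemma 2 applies with $s=s_y/\kappa>\gamma/(2RW)$. Each addition therefore lowers $\Phi$ by at least $(1+2RW/\gamma)^{-1}$.

Throughout the run $K_{\mathcal{CC}}\succeq\gamma$, so $\|G\|\le W+W^2/\gamma\le2W^2/\gamma$. Since $\operatorname{arsinh}x\le\ln(1+2x)$ for $x\ge0$, we have $|\Phi|\le m\ell$ with $\ell=\ln(5W^2/(\gamma\eta))$. The number of additions is thus at most
$$
2m\ell\,(1+2RW/\gamma)\le5m\ell RW/\gamma,
$$
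where we used $RW/\gamma\ge3$. This proves Eq. (7) for every trial energy, admissible or not.

### 2. Consequences of the stopping rule

We first note that, for $k<m$,
$$
E_k(\mathcal T)\le E+\max\{g_k,0\}. \tag{A2}
$$
Indeed, $PVa=a$, so $V$ is injective and $\|Va\|\ge\|a\|$. For $a\in\operatorname{span}\{a_0,\dots,a_k\}$,
$$
\langle Va|K|Va\rangle\le g_k\|a\|^2\le\max\{g_k,0\}\,\|Va\|^2,
$$
and Eq. (A2) follows from the min-max principle.

**Lemma 3.** *Consider the end of a run at an admissible energy. Let $\phi$ have at most $R$ nonzero coefficients. If $g_k>0$ and $a=P\phi$ is orthogonal to $a_0,\dots,a_{k-1}$, then*
$$
\langle\phi|K|\phi\rangle\ge\tfrac12(g_k-\eta)\,\|a\|^2.
$$

*Proof.* Write $\phi=Va+d$. Then $Pd=0$, and $d_y=\phi_y$ for $y\notin\mathcal T$. Admissibility gives
$$
\langle d|K|d\rangle\ge\gamma\|d\|^2\ge\gamma\sum_{y\notin\mathcal T}|\phi_y|^2.
$$
By Eq. (5), $KVa$ has no component in $\mathcal C$. Since $d$ has none in $\mathcal A$, we get $\langle d|KVa\rangle=\sum_{y\notin\mathcal T}\phi_y^*\,r_ya$. Therefore
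$$
\langle\phi|K|\phi\rangle\ge a^\dagger Ga+\sum_{y\notin\mathcal T}\Big[2\operatorname{Re}(\phi_y^*\,r_ya)+\gamma|\phi_y|^2\Big].
$$

At most $R$ brackets are nonzero, and each is at least $-|r_ya|^2/\gamma$. The Cauchy–Schwarz inequality and the stopping rule give
$$
|r_ya|^2\le s_y\;a^\dagger(G^2+\eta^2)^{1/2}a\le\frac\gamma{2R}\,a^\dagger(G^2+\eta^2)^{1/2}a.
$$
It follows that
$$
\langle\phi|K|\phi\rangle\ge a^\dagger\Big[G-\tfrac12(G^2+\eta^2)^{1/2}\Big]a.
$$
Only eigenvalues $g_i\ge g_k>0$ contribute. For these, $g_i-\frac12\sqrt{g_i^2+\eta^2}\ge\frac12(g_k-\eta)$. ∎

**Lemma 4.** *If $E$ is admissible and $E\ge E_k^{[R]}+\eta$, the run at $E$ returns a set with $E_k(\mathcal T)\le E$.*

*Proof.* Let $\mathcal V$ be spanned by the $k+1$ lowest Ritz vectors of a set attaining Eq. (2). Every unit vector $\phi\in\mathcal V$ has at most $R$ nonzero coefficients and satisfies $\langle\phi|K|\phi\rangle\le-\eta$. The quadratic form of $K$ is positive on the kernel of $P$, so $P$ is injective on $\mathcal V$ and $m\ge k+1$.

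Since $\dim\mathcal V=k+1$, some unit vector $\phi\in\mathcal V$ has $P\phi$ orthogonal to $a_0,\dots,a_{k-1}$. If $g_k>0$, Lemma 3 gives $\langle\phi|K|\phi\rangle\ge-\eta/2$, a contradiction. Hence $g_k\le0$, and Eq. (A2) completes the proof. ∎

### 3. Proof of Theorem 1

There are at most $W/\gamma+1$ grid points and $\lceil\log_2(W/\eta)\rceil$ bisection steps. Equation (7) was proved above.

For part (a), the interval $[E_k^{[R]}+\gamma,\,E_k^{[R]}+2\gamma]$ lies in $[-2W/3,\,E_\perp-\gamma]$, so it contains an admissible grid point. Lemma 4 at this point gives
$$
U\le E_k^{[R]}+2\gamma\le E_\perp-\gamma.
$$
All bisection points are therefore admissible. By Lemma 4, the lower end of the interval always stays below $E_k^{[R]}+\eta$. By construction, some run has $E_k(\mathcal T)$ no larger than the upper end. The final length is at most $\eta$, which proves Eq. (8).

For part (b), take the grid point $E\in(E_0-2\gamma,\,E_0-\gamma]$. It is admissible because $E_\perp\ge E_0$. At this energy $K$ is positive definite, so $g_0>0$. Lemma 3 with $k=0$ and Eq. (A2) give
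$$
E_0(\mathcal T)\le E+g_0\le E+\eta+\frac{2\langle\phi|K|\phi\rangle}{\|P\phi\|^2}.
$$
Now $E+\eta\le E_0$ and $\langle\phi|K|\phi\rangle\le\langle\phi|\hat H|\phi\rangle-E_0+2\gamma$. This proves Eq. (9). ∎

## Appendix B: Details of the sampling analysis

### 1. Proof of Lemma 1

Write $q(x)=|\phi_x|^2$, and extend $p$ and $q$ additively to sets. Before a given shot, let $\mathcal B$ be the set observed so far. Let $\mathcal G$ consist of those of the $R_0$ heaviest configurations that lie outside $\mathcal B$ and have $q(x)\ge F/(32R_0)$.

While $q(\mathcal B)<\mu$, the complement of $\mathcal G$ has weight at most
$$
\frac F2+\frac F{32}+\frac F{32}=\frac{9F}{16}.
$$
Applying the Cauchy–Schwarz inequality on $\mathcal G$ and on its complement gives
$$
\sqrt F\le\sum_x\sqrt{p(x)q(x)}\le\sqrt{p(\mathcal G)}+\tfrac34\sqrt F,
$$
so $p(\mathcal G)\ge F/16$.

Call a shot successful if it lands in $\mathcal G$, or if $q(\mathcal B)\ge\mu$ already holds. Given the past, each shot is successful with probability at least $fF/16$. After $n=\lceil32\mu R_0/F\rceil$ successes we have $q(\mathcal B)\ge\mu$.

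By Eq. (11), the number of successes stochastically dominates a binomial variable of mean $\lambda\ge2n+8\ln(1/\xi)$. By the Chernoff bound, this variable is below $\lambda/2$ with probability at most $e^{-\lambda/8}\le\xi$. Since $\lambda/2\ge n$, the lemma follows. ∎

### 2. Proof of Theorem 2

The choices in Eq. (12) satisfy $\mu\le F/32$ and $\lceil32\mu R_0/F\rceil=\lceil128R_0\epsilon_1/(F\Delta)\rceil$. By Lemma 1, $\|P\psi_0\|^2\ge\mu$ with probability at least $1-\xi$. The rest of the argument is deterministic.

In the first pass, Eq. (4) gives $E_\perp\ge E_0+4\gamma$, while $E_0^{[R_1]}\le E_0+\epsilon_1\le E_0+\gamma$. Theorem 1(a) yields
$$
E_0(\mathcal T_1)\le E_0+3\gamma\le E_0+\Delta/2.
$$
The lowest Ritz vector of $\mathcal T_1$ therefore has squared overlap at least $1/2$ with $\psi_0$.

In the second pass $\gamma=\Delta/8$, and Eq. (4) gives $E_\perp\ge E_0+\Delta/2=E_0+4\gamma$. Also $E_0^{[R]}\le E_0+\epsilon_1\le E_0+\gamma$. Theorem 1(a) and Eq. (1) give the energy bounds.

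The size bounds follow from Eq. (7), with $m\le N_{\rm shot}$ in the first pass and $m=1$ in the second. ∎

### 3. Proof of Theorem 3

By Lemma 1 and a union bound, with probability at least $1-\xi$ every $\psi_k$ has weight at least $\mu$ on $\mathcal B_k$. On this event we prove $E_k(\mathcal T^{(k)})\le E_k^{[R]}+2\eta$ by induction on $k$. The sets are nested, so each such bound persists at later stages.

Let $\Pi$ project onto $\psi_0,\dots,\psi_{k-1}$, and let $\tilde\Pi$ project onto the $k$ lowest Ritz vectors of $\mathcal T^{(k-1)}$. Both vanish for $k=0$. For $k\ge1$, put $w_j=\langle\psi_j|\tilde\Pi|\psi_j\rangle\in[0,1]$, so that $\sum_jw_j=k$. By induction each of the lower levels has error at most $2\epsilon$, and hence
$$
2k\epsilon\ge\operatorname{Tr}\hat H(\tilde\Pi-\Pi)
=\sum_{j<k}(E_{k-1}-E_j)(1-w_j)+\sum_{j\ge k}(E_j-E_{k-1})w_j
\ge\Delta\sum_{j\ge k}w_j.
$$
The last sum equals $\sum_{j<k}(1-w_j)=\operatorname{Tr}\Pi(1-\tilde\Pi)$. Thus $\operatorname{Tr}\Pi(1-\tilde\Pi)\le\nu$, where $\nu=2k\epsilon/\Delta$. This also holds for $k=0$.

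Let $d$ be a unit vector orthogonal to the anchor space of stage $k$. Since $\tilde\Pi d=0$, we have $\|\Pi d\|^2=\|\Pi(1-\tilde\Pi)d\|^2\le\nu$. Since $d$ vanishes on $\mathcal B_k$, we have $|\langle\psi_k|d\rangle|^2\le1-\mu$. The weight of $d$ on levels above $k$ is therefore at least $\mu-\nu$, and
$$
\langle d|\hat H|d\rangle-E_k\ge\Delta(\mu-\nu)-(E_k-E_0)\nu\ge\mu\Delta-\frac{2W}3\nu\ge\frac{\mu\Delta}2.
$$
Here we used $E_k-E_0+\Delta\le E_{k+1}-E_0\le2W/3$ and Eq. (17). Hence $E_\perp\ge E_k+4\gamma$.

The gap assumption implies $N_s\Delta\le2W/3$, so
$$
\gamma\ge\frac{3N_sW\epsilon}{8\Delta}\ge\frac9{16}N_s^2\,\epsilon\ge\epsilon.
$$
Thus $\eta\le\gamma$ and $E_k^{[R]}\le E_k+\gamma\le E_\perp-3\gamma$. Theorem 1(a) completes the induction. Each stage adds at most $N_{\rm shot}+M$ configurations. ∎

## Appendix C: Lower bounds

### 1. Diagonalization in observed configurations

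A unit vector supported on $\mathcal S$ has squared overlap with $\psi_0$ at most $\sum_{x\in\mathcal S}|\langle x|\psi_0\rangle|^2$. Hence
$$
E_0(\mathcal S)-E_0\ge\Delta\sum_{x\notin\mathcal S}|\langle x|\psi_0\rangle|^2. \tag{C1}
$$
This gives the left side of Eq. (19). It also gives Eq. (20), because a configuration of weight $q_j\le1/(2N_{\rm shot})$ is missed with probability $(1-q_j)^{N_{\rm shot}}\ge1/2$.

For the right side of Eq. (19), write $\psi_0=b+c$, where $b$ keeps the $R$ largest coefficients. From $(\hat H-E_0)\psi_0=0$ we get
$$
\langle b|(\hat H-E_0)|b\rangle=\langle c|(\hat H-E_0)|c\rangle\le W\delta_R.
$$
Dividing by $\|b\|^2=1-\delta_R$ proves the bound.

### 2. Proof of Proposition 1

Choose $z$ uniformly among the nonzero $N_q$-bit strings, and set
$$
\hat H=-|z\rangle\langle z|,\qquad|\psi_{\rm in}\rangle=\sqrt F\,|z\rangle+\sqrt{1-F}\,|0\rangle.
$$
Let each shot be faulty with probability $1-f$, independently, and let faulty shots return $0$.

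With probability $(1-fF)^{N_{\rm shot}}$ all outcomes are $0$, and $z$ is then still uniform. Every row other than row $z$ is zero, so the algorithm reads or outputs $z$ with conditional probability at most $1/2$. If it does not output $z$, its error is $1=\Delta$. Hence
$$
\xi\ge\tfrac12(1-fF)^{N_{\rm shot}}\ge\tfrac12e^{-2fFN_{\rm shot}},
$$
which is Eq. (21). ∎

The same family shows the limits of Theorem 1. With $\mathcal A=\operatorname{span}\{|0\rangle\}$ we have $E_0^{[1]}=E_\perp$, and every algorithm of the above kind has error $1$ with probability at least $1/2$. Part (a) therefore cannot be extended to zero margin. The state $\phi=\sqrt\mu\,|0\rangle+\sqrt{1-\mu}\,|z\rangle$ has energy error $\mu$ and anchor weight $\mu$, so for $\gamma\ll\mu$ the bound in Eq. (9) is tight up to a factor of about $2$.

## References

[1] K. Kanno, M. Kohda, R. Imai, S. Koh, K. Mitarai, W. Mizukami, and Y. O. Nakagawa, "Quantum-selected configuration interaction: classical diagonalization of Hamiltonians in subspaces selected by quantum computers," arXiv:2302.11320.

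[2] J. Robledo-Moreno *et al.*, "Chemistry beyond the scale of exact diagonalization on a quantum-centric supercomputer," arXiv:2405.05068.

[3] J. Yu *et al.*, "Quantum-centric algorithm for sample-based Krylov diagonalization," arXiv:2501.09702.

[4] P. Reinholdt *et al.*, "Critical limitations in quantum-selected configuration interaction methods," arXiv:2501.07231.

[5] N. Stockinger, L. Nützel, and M. J. Hartmann, "Sample-based quantum diagonalization with amplitude amplification," arXiv:2605.02565.

[6] J. Rajakumar, S. Lee, R. Molteni, L. Zhou, J. Robledo-Moreno, K. Sharma, W. Kirby, and A. Deshpande, "Computational complexity of sample-based quantum diagonalization," arXiv:2612.31330.

[7] S. Barison, J. Robledo Moreno, and M. Motta, Quantum Sci. Technol. **10**, 025034 (2025).

[8] R. Pradeep *et al.*, "Resource efficient sample based quantum simulation through fragmentation and virtual partitioning of QPU," arXiv:2610.41986.

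[9] B. Huron, J. P. Malrieu, and P. Rancurel, J. Chem. Phys. **58**, 5745 (1973).

[10] A. A. Holmes, N. M. Tubman, and C. J. Umrigar, J. Chem. Theory Comput. **12**, 3674 (2016).

[11] N. M. Tubman, J. Lee, T. Y. Takeshita, M. Head-Gordon, and K. B. Whaley, J. Chem. Phys. **145**, 044112 (2016).

[12] W. Kirby *et al.*, "Observation of improved accuracy over classical sparse ground-state solvers using a quantum computer," arXiv:2603.03496.

[13] X.-T. Yuan and T. Zhang, J. Mach. Learn. Res. **14**, 899 (2013).

[14] Z. E. Chin, M. Motta, J. Robledo Moreno, A. Mezzacapo, I. L. Chuang, and W. Kirby, "Polynomial-time exact diagonalization via sparse guided eigenwalks," arXiv:2606.23967.

[15] W. Dahmen, T. Rohwedder, R. Schneider, and A. Zeiser, "Adaptive eigenvalue computation: complexity estimates," arXiv:0711.1070.

[16] H. Feshbach, Ann. Phys. **5**, 357 (1958); P.-O. Löwdin, J. Math. Phys. **3**, 969 (1962).

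[17] B. K. Natarajan, SIAM J. Comput. **24**, 227 (1995).

[18] S. Shalev-Shwartz, N. Srebro, and T. Zhang, SIAM J. Optim. **20**, 2807 (2010).

[19] J. Batson, D. A. Spielman, and N. Srivastava, SIAM J. Comput. **41**, 1704 (2012).
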